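\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A Short Proof of the Optimal Gossip Bounds\\ for Exact and Approximate Quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haeupler, Mohapatra and Su that uniform gossip with $O(\log n)$ bit messages finds any quantile of $n$ values exactly in $O(\log n)$ rounds. The same proof yields their $O(\log\log n+\log\frac1\eps)$ bound for $\eps$-approximate quantiles, for all $\eps$.

\smallskip

The original proof analyzes two tournament processes and a protocol for splitting and distributing tokens. We need only one tournament, which we analyze with one algebraic inequality and the variance of a binomial. In place of the token protocol, nodes push the smallest value they have seen and stop early. Beyond the classical broadcasting and counting routines, which the original also uses, we need only Markov's inequality and union bounds.
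\end{abstract}

\section{Introduction}

Order statistics such as the median are among the most useful summaries of data that is spread over a network. They are harder to aggregate than sums or maxima, because the medians of two sets do not determine the median of their union.

\smallskip

We work in the uniform gossip model of \cite{HMS18}. There are $n$ nodes, which know $n$ and have private randomness. In a synchronous round a node may {\bf push} an $O(\log n)$ bit message to a uniformly random node, or {\bf pull} such a message from one. We let the partner be uniform over all $n$ nodes. If only other nodes can be called, a node simulates this by acting as its own partner with probability $1/n$. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, where $c$ is any constant fixed in advance. We assume throughout that $n$ is sufficiently large.

\smallskip

Node $v$ starts with an $O(\log n)$ bit value $x_v$. Ties are allowed, and $x_{(1)}\le\dots\le x_{(n)}$ denotes the sorted list. The {\bf exact $\phi$-quantile problem} asks all nodes to output $x_{(k)}$ for $k=\max(1,\lceil\phi n\rceil)$. The {\bf $\eps$-approximate $\phi$-quantile problem} asks each node to output some $x_{(j)}$ with $|j-\phi n|\le\eps n$. Here we assume that such a $j$ exists and, without loss of generality, that $\eps\le1$.

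\smallskip

Kempe, Dobra and Gehrke \cite{KDG03} solved the exact problem in $O(\log^2 n)$ rounds. Haeupler, Mohapatra and Su \cite{HMS18} then obtained the following two bounds and showed that they are optimal. Our contribution is a simpler proof of both.

\begin{theorem}[\cite{HMS18}]\label{thm:exact}
For every $\phi\in[0,1]$, the exact $\phi$-quantile problem can be solved w.h.p.\ in $O(\log n)$ rounds of uniform gossip with $O(\log n)$ bit messages.
\end{theorem}

\begin{theorem}[\cite{HMS18}]\label{thm:approx}
For every $\phi\in[0,1]$ and every $\eps=\eps(n)>0$, the $\eps$-approximate $\phi$-quantile problem can be solved w.h.p.\ in $O(\log\log n+\log\frac1\eps)$ rounds of uniform gossip with $O(\log n)$ bit messages.
\end{theorem}

The lower bound of \cite{HMS18} and its extension to failing nodes are separate results, which we do not revisit.

\paragraph{Technical Summary.}
We keep the outline of \cite{HMS18}: find an approximate quantile by repeatedly taking medians of three, and make it exact by a constant number of iterations that discard values and replicate the rest. Each of the three technical parts of that proof is replaced.

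\smallskip

First, \cite{HMS18} moves the target quantile to the median with a second kind of tournament, whose analysis takes ten lemmas. We do this without communication. Each node tosses a coin that may turn its value into $-\infty$ or $+\infty$, and we compute one expectation.

\smallskip

Second, \cite{HMS18} follows the median-of-three process through two regimes of convergence and accumulates Chernoff errors along the way, which takes six more lemmas. We use that one iteration multiplies the log-odds against a bad value by \emph{at least} $3/2$, and the sampling error by \emph{at most} $3/2$. The former starts at order $\eps$ and the latter at order $n^{-1/2}$. When the log-odds reach order $\log n$, the error is therefore still $O(\log n/(\eps\sqrt n))$.

\smallskip

Third, \cite{HMS18} encloses the answer between two pivots and makes exactly the same number of copies of every value in between. This requires weighted tokens, a congestion bound and a load balancing stage. We observe that the copying need not be exact. If all nodes push the smallest value they have seen, then the number of nodes below any threshold never more than doubles in a round, and it very nearly doubles while it is much smaller than $n$. So this rule magnifies the bottom of the sorted list almost without distortion. Large values never obstruct small ones, so no upper pivot is needed either. What remains is quickselect with a single pivot that lands at or just below the answer.

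\paragraph{Related Work}
The closest work is \cite{HMS18}, as described above. Median dynamics in the gossip model were studied earlier by Doerr et al.~\cite{DGMSS11}. Haeupler, Kaufmann, Ravi and Schaller \cite{HKRS26} extend both tournaments of \cite{HMS18} to approximate quantiles under adversarial corruptions. Selection by pivoting goes back to Hoare \cite{Hoa61} and to Floyd and Rivest \cite{FR75}, and was brought to gossip in \cite{KDG03}.

Several of our ingredients are classical. Padding with infinite values is the folklore reduction from selection to the median. Iterating the majority of three is a form of Valiant's amplification method \cite{Val84}; see Goldreich \cite{Gol20}. The inequality for the odds in Lemma~\ref{lem:signal} is elementary and may well have been noticed before. That a pushed rumor nearly doubles in its first rounds underlies the analyses of Frieze and Grimmett \cite{FG85} and Pittel \cite{Pit87}. Reducing error by taking the median of independent runs is standard \cite{JVV86}.

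\section{The Tournament Algorithm}\label{sec:tournament}

This section analyzes Algorithm~\ref{alg:tournament}, which finds a value whose rank lies between two given numbers $\ell$ and $h$. We extend the set of values by two symbols $-\infty$ and $+\infty$.

\begin{theorem}\label{thm:tournament}
Let $0\le\ell<h\le n$ be reals known to all nodes, and let $\gamma=(h-\ell)/n$. Let each node $v$ hold a value $y_v$, and let $a\le b$ be finite values, not known to the nodes, such that
\begin{equation}\label{eq:promise}
|\{v: y_v<a\}|\le\ell\qquad\text{and}\qquad|\{v: y_v\le b\}|\ge h .
\end{equation}
Algorithm~\ref{alg:tournament} takes $O(\log\log n+\log\frac1\gamma)$ rounds, and for each node $v$ its result satisfies
\[
\Pr\bigl(z_v\notin[a,b]\bigr)\le\frac{7\ln n}{\gamma\sqrt n}.
\]
\end{theorem}

\begin{algorithm}[H]
\caption{\texttt{TOURNAMENT}$(y,\ell,h)$ at node $v$}\label{alg:tournament}
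\begin{algorithmic}[1]
\STATE $\gamma\leftarrow\frac{h-\ell}{n}$, \quad $\psi\leftarrow\frac{\ell+h}{2n}$, \quad $T\leftarrow\lceil\log_{3/2}\frac{\ln n}{\gamma}\rceil$.
\STATE \label{line:pad} Set $z_v$ to $y_v$, $-\infty$ or $+\infty$ with probabilities $\frac12$, $\frac{1-\psi}2$ and $\frac\psi2$.
\FOR{$i=1,\dots,T$}
\STATE In three rounds, pull the $z$-values of three independent random nodes.
\STATE $z_v\leftarrow$ the median of these three values.
\ENDFOR
\STATE Return $z_v$.
\end{algorithmic}
\end{algorithm}

We treat the two kinds of error together. Let $B$ be either the set of values below $a$ or the set of values above $b$. Let $Q_0$ be the fraction of nodes with $z_v\in B$ after Line~\ref{line:pad}, and let $Q_i$ be this fraction after iteration $i$. Write $q_0=\E[Q_0]$.

\subsection{Phase I: Centering the Target}

Line~\ref{line:pad} puts $B$ in the minority.

\begin{lemma}\label{lem:pad}
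$q_0\le\frac12-\frac\gamma4$.
\end{lemma}
\begin{proof}
By \eqref{eq:promise}, $q_0$ is at most $\frac{\ell}{2n}+\frac{1-\psi}2$ for the first choice of $B$, and at most $\frac{n-h}{2n}+\frac\psi2$ for the second. Both expressions equal $\frac12-\frac\gamma4$.
\end{proof}

\subsection{Phase II: Amplifying the Majority}

The median of three values lies in $B$ exactly when at least two of them do. So, given the state after iteration $i$, the new values $z_v$ lie in $B$ independently, each with probability $f(Q_i)$, where
\[
f(q)=q^3+3q^2(1-q).
\]
Define $q_{i+1}=f(q_i)$. We show that $q_i$ falls quickly and that $Q_i$ stays close to it.

\begin{lemma}\label{lem:signal}
$q_i\le\exp\bigl(-\frac\gamma2(3/2)^i\bigr)$.
\end{lemma}
\begin{proof}
Consider the odds $\rho_i=q_i/(1-q_i)$. Lemma~\ref{lem:pad} gives $\rho_0\le1-\gamma/2\le e^{-\gamma/2}$. If $\rho_i\le1$, then expanding $(1-\rho_i^{1/2})^3\ge0$ gives $\rho_i^{3/2}+3\rho_i^{1/2}\le1+3\rho_i$, and hence
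\[
\rho_{i+1}=\frac{q_i^3+3q_i^2(1-q_i)}{(1-q_i)^3+3q_i(1-q_i)^2}
=\rho_i^{3/2}\cdot\frac{\rho_i^{3/2}+3\rho_i^{1/2}}{1+3\rho_i}\le\rho_i^{3/2}.
\]
By induction $q_i\le\rho_i\le\rho_0^{(3/2)^i}$.
\end{proof}

\begin{lemma}\label{lem:noise}
$\E|Q_i-q_i|\le(3/2)^{i+1}/\sqrt n$.
\end{lemma}
\begin{proof}
Let $e_i=\sqrt n\cdot\E|Q_i-q_i|$. An average of $n$ independent indicators has variance at most $\frac1{4n}$, so its expected distance from its mean is at most $\frac1{2\sqrt n}$. This applies to $Q_0$, and to $Q_{i+1}$ given the state after iteration $i$. Moreover $0\le f'(q)=6q(1-q)\le\frac32$ on $[0,1]$. Thus $e_0\le\frac12$ and
\[
e_{i+1}\le\sqrt n\,\bigl(\E|Q_{i+1}-f(Q_i)|+\E|f(Q_i)-f(q_i)|\bigr)\le\tfrac12+\tfrac32e_i .
\]
By induction $e_i\le(3/2)^{i+1}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tournament}]
The algorithm takes $3T$ rounds, and $1<\frac{\ln n}\gamma\le(3/2)^T\le\frac{3\ln n}{2\gamma}$. By Lemmas~\ref{lem:signal} and~\ref{lem:noise}, the result of each node $v$ satisfies
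\[
\Pr(z_v\in B)=\E[Q_T]\le q_T+\E|Q_T-q_T|\le\frac1{\sqrt n}+\frac{9\ln n}{4\gamma\sqrt n}\le\frac{7\ln n}{2\gamma\sqrt n}.
\]
Add the bounds for the two choices of $B$.
\end{proof}

\section{Exact Quantile Computation}\label{sec:exact}

Let $\lambda=n^{-1/10}$. Algorithm~\ref{alg:exact} finds the $k$th smallest value. Each iteration either hits this value or discards so many smaller ones that its rank drops from $k$ to less than $\lambda k$.

\begin{algorithm}[H]
\caption{\texttt{SELECT}$(k)$ at node $v$}\label{alg:exact}
\begin{algorithmic}[1]
\FOR{ten iterations}
\STATE \label{step:t} Let $t\ge0$ be the least integer with $2^tk\ge\lambda^2n$, and let $K=2^tk$.
\STATE \label{step:push} Set $y_v\leftarrow x_v$. In each of $t$ rounds, push $y_v$ and then replace it by the minimum of $y_v$ and the values received.
\STATE \label{step:tour} $z_v\leftarrow\texttt{TOURNAMENT}\bigl(y,\,(1-\lambda)K,\,(1-\lambda/2)K\bigr)$.
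\STATE \label{step:boost} Repeat Steps~\ref{step:push} and~\ref{step:tour} independently $O(1)$ times, and let $p_v$ be the median of the results $z_v$.
\STATE \label{step:count} Learn the pivot $p=\max_up_u$, and then $r=|\{u:x_u\le p\}|$.
\STATE \label{step:halt} If $r\ge k$, output $p$ and halt.
\STATE \label{step:discard} Set $k\leftarrow k-r$. If $x_v\le p$, set $x_v\leftarrow+\infty$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Every step fits into a fixed slot of $O(\log n)$ rounds and uses $O(\log n)$ bit messages.

\smallskip
{\bf Steps~\ref{step:t} and~\ref{step:push}}: We have $t\le\log_2n$. Either $t=0$ and $K=k$, or $K<2\lambda^2n$. In both cases
\begin{equation}\label{eq:K}
\lambda^2n\le K\le n\qquad\text{and}\qquad K-k\le2\lambda^2n .
\end{equation}

{\bf Steps~\ref{step:tour} and~\ref{step:boost}}: The tournament has $\gamma=\lambda K/(2n)\ge\lambda^3/2$, so it takes $O(\log n)$ rounds. The number of repetitions is the constant from Lemma~\ref{lem:boost}.

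\smallskip
{\bf Step~\ref{step:count}}: This is one broadcast and one count (Lemmas~\ref{lem:max} and~\ref{lem:count}).

\paragraph{Correctness:}
We first bound the distortion caused by Step~\ref{step:push}.

\begin{lemma}\label{lem:double}
Suppose that $k\ge1$ nodes are informed initially, and that in each round every informed node informs a uniformly random node. The number $I_t$ of informed nodes after $t$ rounds satisfies
\[
I_t\le2^tk\qquad\text{and}\qquad\E\Bigl[1-\frac{I_t}{2^tk}\Bigr]\le\frac{2^tk-k}{n}.
\]
\end{lemma}
\begin{proof}
Clearly $I_{i+1}\le2I_i$. Reveal the $I_i$ pushes of round $i+1$ one at a time. At most $2I_i$ nodes are informed at any moment of the round, so each push fails to inform a new node with probability at most $2I_i/n$. Hence $\E[2I_i-I_{i+1}]\le\E[2I_i^2]/n\le2(2^ik)^2/n$, that is,
\[
\E\Bigl[\frac{I_i}{2^ik}-\frac{I_{i+1}}{2^{i+1}k}\Bigr]\le\frac{2^ik}n .
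\]
Sum over $i=0,\dots,t-1$.
\end{proof}

In the next lemma, $k$ and the sorted list $x_{(1)},\dots,x_{(n)}$ refer to the start of an iteration, and we condition on the state at that time.

\begin{lemma}\label{lem:pivot}
If $1\le k\le n$ and $x_{(k)}$ is finite, then w.h.p.\ $p\le x_{(k)}$ and $r>(1-\lambda)k$.
\end{lemma}
\begin{proof}
Let $j=\lfloor(1-\lambda)k\rfloor<k$, $a=x_{(j+1)}$ and $b=x_{(k)}$. We check \eqref{eq:promise} for the values $y_v$ produced by Step~\ref{step:push}.

At most $j$ nodes start with $y_v<a$. Their number at most doubles in each round, so it ends at no more than $2^tj\le(1-\lambda)K$.

At least $k$ nodes start with $y_v\le b$. Declare exactly $k$ of them informed, and let their pushes inform others as in Lemma~\ref{lem:double}. Every informed node has $y_v\le b$. The variable $1-I_t/K$ is nonnegative and, by \eqref{eq:K}, has mean at most $2\lambda^2$. By Markov's inequality, $I_t\ge(1-\lambda/2)K$ except with probability $4\lambda$.

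Theorem~\ref{thm:tournament} with $\gamma\ge\lambda^3/2$ now gives, for each node $v$,
\[
\Pr\bigl(z_v\notin[a,b]\bigr)\le4\lambda+\frac{14\ln n}{\lambda^3\sqrt n}=O(n^{-1/10}).
\]
By Lemma~\ref{lem:boost}, w.h.p.\ all $p_v$ lie in $[a,b]$, and so does their maximum $p$. Finally, $p\ge a$ implies $r\ge j+1>(1-\lambda)k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $x^*$ be the desired value. W.h.p., Step~\ref{step:count} succeeds and the conclusion of Lemma~\ref{lem:pivot} holds in each of the at most ten iterations. We show that then $x^*=x_{(k)}$ at the start of every iteration, as is true for the first.

If $r\ge k$, then $p\ge x_{(k)}$. As also $p\le x_{(k)}$, all nodes output $x^*$ in Step~\ref{step:halt}. If $r<k$, then Step~\ref{step:discard} replaces exactly the $r$ smallest values by $+\infty$. So $x^*$ becomes the $(k-r)$th smallest value, and $1\le k-r<\lambda k$. Ten iterations of this second kind would leave $1\le k<\lambda^{10}n=1$, which is impossible. Hence the algorithm outputs $x^*$.
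\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $i,\dots,j$ be the ranks in $\{1,\dots,n\}$ within distance $\eps n$ of $\phi n$. If $\eps<n^{-0.4}$, run \texttt{SELECT}$(i)$, which takes $O(\log n)=O(\log\frac1\eps)$ rounds.

Otherwise $j-i+1\ge\eps n-1\ge\eps n/2$. Run \texttt{TOURNAMENT}$(x,i-1,j)$. Here $\gamma\ge\eps/2$, and \eqref{eq:promise} holds with $a=x_{(i)}$ and $b=x_{(j)}$. This takes $O(\log\log n+\log\frac1\eps)$ rounds, and each node misses $[a,b]$ with probability $O(n^{-0.1}\log n)$. After $O(1)$ repetitions, Lemma~\ref{lem:boost} gives all nodes a result in $[a,b]$ w.h.p. Every finite result is an input value, so these results are among $x_{(i)},\dots,x_{(j)}$.
\end{proof}

\appendix

\section{Tools}

We record three standard facts. The last two are the only results that we import, and the exact algorithm of \cite{HMS18} uses both of them too.

\begin{lemma}[Median trick]\label{lem:boost}
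Let $\beta>0$ be a constant. Suppose that a procedure gives every node a result, and that each single node's result lies outside a fixed interval $[a,b]$ with probability $O(n^{-\beta})$. If every node takes the median of its results over a suitable constant number of independent runs, then w.h.p.\ all these medians lie in $[a,b]$.
\end{lemma}
\begin{proof}
Use $2s-1$ runs with $s=\lceil(c+2)/\beta\rceil$. A node's median misses $[a,b]$ only if at least $s$ of its results do. This has probability at most $\binom{2s-1}{s}\,O(n^{-\beta})^s=O(n^{-c-2})$. Sum over the $n$ nodes.
\end{proof}

\begin{lemma}[Broadcasting \cite{FG85,Pit87}]\label{lem:max}
If some node knows a rumor, and every node that knows it pushes it in every round, then w.h.p.\ all nodes know it after $O(\log n)$ rounds.
\end{lemma}

In particular, if every node keeps pushing the largest value it has seen, then w.h.p.\ all nodes learn the maximum in $O(\log n)$ rounds.

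\begin{lemma}[Counting by Push-Sum \cite{KDG03}]\label{lem:count}
Let node $v$ start with the pair $(s_v,w_v)=(b_v,1)$, where $b_v\ge0$. In each round it keeps half of its pair, pushes the other half, and adds up what it keeps and receives. After $O(\log n+\log\frac1\eta+\log\frac1\delta)$ rounds, with probability at least $1-\delta$, every ratio $s_v/w_v$ is within a factor $1\pm\eta$ of $\frac1n\sum_ub_u$.
\end{lemma}

For bits $b_v\in\{0,1\}$, take $\eta=\frac1{3n}$ and $\delta=n^{-c}$. Rounding $ns_v/w_v$ to the nearest integer then gives every node the exact sum in $O(\log n)$ rounds. The numbers sent in round $i$ are multiples of $2^{-i}$ in $[0,n]$, so $O(\log n)$ bits represent them exactly.

\end{document}
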